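\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Twenty limit cycles from nilpotent bi-centers of $Z_2$-equivariant cubic switching systems: a proof without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li, Tian and Yu found six conditions under which a $Z_2$-equivariant cubic switching system has two symmetric nilpotent centers. With large resultants and high-precision numerics, they obtained $18$ limit cycles from these centers, and $20$ after a pseudo-Hopf bifurcation. We give a proof that can be checked by hand. It replaces the Lyapunov constants by the orders of vanishing of a few integrals and the centroid of one homoclinic loop. It applies to every system satisfying any of the six conditions.
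\end{abstract}

\section{Introduction}

Dry friction, impacts and switched circuits lead to differential equations whose right-hand sides jump across a curve. The basic theory of such switching systems is set out in \cite{Filippov}. Two local questions about them are much studied in the plane. The center problem asks when all orbits near a singular point are closed. The cyclicity problem asks how many limit cycles a small perturbation can create there.

For elementary singular points, Gasull and Torregrosa \cite{GT} showed how to compute the Lyapunov constants. Han and Zhang \cite{HZ} produced limit cycles by repeated changes of stability. Freire, Ponce and Torres \cite{FPT} found a mechanism giving three limit cycles in switching linear systems. For symmetric cubic switching systems with two elementary singular points, $18$ limit cycles were obtained in \cite{GYC,YHZ} and $22$ in \cite{JS}.

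Less is known at nilpotent points. Li, Liu, Liu and Yu \cite{LLLY} obtained $12$ limit cycles in smooth $Z_2$-equivariant cubic systems. Quadratic and Li\'enard switching systems were treated in \cite{CHY,CLY}. The work closest to this paper is that of Chen, Li, Tian and Yu \cite{CLTY}, who gave six bi-center conditions and the bound $20$. Their proof of the bound uses ten Lyapunov constants, a polynomial with $19498$ terms, a resultant with a factor of degree $1080$, and roots computed to $1000$ digits. It is written out for one of the six conditions, at special parameter values.

The aim of this paper is to prove the two theorems of \cite{CLTY} by hand. We find the ten cycles near each nilpotent point in two groups. Four appear while the point is still nilpotent. They come from one calculation at the system $\dot x=-y^3$, $\dot y=\frac12(x^3-x)$, which analytic continuation carries to all six families. The other six appear when two cusps are unfolded, and this step does not depend on the family.

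The tools are classical. We use Pontryagin's first-order formula and the Bogdanov--Takens rescaling, with its homoclinic ratio $6/7$ (see \cite{GH}). We also use Duff's rotation of a vector field \cite{Duff}, and generic rank along a family of centers in the spirit of Christopher \cite{Chr}. For the pseudo-Hopf bifurcation see \cite{Filippov,CLV}; our intermediate value argument for it is that of \cite{ANS}. The last step of Section 5 adapts the mechanism of \cite{FPT}.

Section 2 states the results, and Section 3 introduces the displacement function and two rescalings. Sections 4 and 5 prove the two theorems. Section 6 concludes.

\section{The systems and the main results}

A $Z_2$-equivariant cubic system with switching line $y=0$ is determined by one polynomial field $X=(P,Q)$ of degree at most three:
\begin{equation}\label{sys}
(\dot x,\dot y)=\begin{cases}X(x,y),&y>0,\\-X(-x,-y),&y<0.\end{cases}
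\end{equation}
As in \cite[Section 5]{CLTY}, a cubic perturbation is a small change of the coefficients of $X$. We shall work with the family
\begin{equation}\label{fam}
\begin{aligned}
P&=a_{21}(x^2-1)y+(a_{02}+a_{12}x)y^2+a_{03}y^3,\\
Q&=(x^2-1)\big(\tfrac12x+b_{20}+b_{21}y\big)+(b_{02}+b_{12}x)y^2+b_{03}y^3,
\end{aligned}
\qquad |b_{20}|<\tfrac12 .
\end{equation}
The points $(\pm1,0)$ are nilpotent. For $b_{20}=0$ this is system (9) of \cite{CLTY}, and the six conditions of that paper are
\begin{align*}
\mathrm{I}:\ &a_{02}+a_{12}=a_{21}+b_{12}=a_{12}+3b_{03}=b_{02}=b_{21}=0,\quad a_{12}>0,\quad a_{03}+2a_{21}^2<0;\\
\mathrm{II}:\ &a_{02}=a_{12}=b_{02}=b_{03}=b_{21}=0,\quad 2a_{03}+(b_{12}-a_{21})^2<0;\\
\mathrm{III}:\ &a_{02}=a_{12}=b_{02}=a_{21}+b_{12}=3b_{03}+2a_{21}b_{21}=0,\\
&9(a_{03}+2a_{21}^2)^2+8a_{21}b_{21}^2(3a_{03}+2a_{21}^2)=0,\quad a_{03}+2a_{21}^2<0;\\
\mathrm{IV}:\ &a_{02}=a_{12}=b_{02}=8a_{21}+3b_{21}^2=16a_{03}-3b_{21}^2(4b_{12}+b_{21}^2)=0,\\
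&8b_{03}=b_{21}(8b_{12}-b_{21}^2),\quad \big|b_{12}+\tfrac98b_{21}^2\big|<\tfrac{\sqrt3}{2}b_{21}^2;\\
\mathrm{V}:\ &a_{12}=b_{02}=b_{03}=b_{21}=0,\quad a_{02}<0;\\
\mathrm{VI}:\ &a_{21}+b_{12}=a_{12}+3b_{03}=b_{02}=b_{21}=0,\quad a_{02}+|a_{12}|<0\ \text{ or }\ a_{02}=a_{12}<0.
\end{align*}
Each condition is understood to include $b_{20}=0$.

\begin{theorem}\label{center}
Suppose that \eqref{fam} satisfies one of {\rm I--VI}. In the case $a_{02}=a_{12}$ of {\rm VI}, suppose also that $a_{03}+2a_{21}^2<0$. Then $(\pm1,0)$ are centers of \eqref{sys}.
\end{theorem}

This is Theorem 2.2 of \cite{CLTY}. The extra inequality is not printed there, but without it the point may be a saddle of the lower system; Remark \ref{rem} settles the remaining parameter values. The main theorem does not need this inequality.

\begin{theorem}\label{main}
Let $X_0$ be any field \eqref{fam} satisfying one of {\rm I--VI}, and let $N$ be a neighborhood of the two points $(\pm1,0)$.
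\begin{enumerate}
\item[\rm(a)] There are cubic fields $X$ arbitrarily close to $X_0$ for which \eqref{sys} has at least $18$ limit cycles in $N$, while $(\pm1,0)$ are monodromic and have no sliding segment nearby.
\item[\rm(b)] For these fields, adding a small constant of suitable sign to $Q$ causes a symmetric pseudo-Hopf bifurcation, and gives at least $20$ limit cycles in $N$.
\item[\rm(c)] There are also cubic fields $X$ arbitrarily close to $X_0$ for which \eqref{sys} has at least $20$ crossing limit cycles in $N$, ten surrounding each of the two points.
\end{enumerate}
\end{theorem}

Parts (a) and (b) give Theorem 2.3 of \cite{CLTY}, for every member of the six families. Two of the cycles that we construct in (a) and (b) do not meet the switching line, whereas all those in \cite{CLTY} cross it. Part (c) shows that $20$ is also reached with crossing cycles alone.

\section{The displacement function and two rescalings}

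By symmetry it suffices to work near $(1,0)$. Reflect the lower half-plane in the $x$-axis and reverse time there. Then \eqref{sys} becomes a pair of fields on $y\ge0$, which we call its \emph{halves}:
\[
X^+=(P(x,y),Q(x,y)),\qquad X^-=(P(-x,y),-Q(-x,y)).
\]
In \eqref{fam}, one passes from $X^+$ to $X^-$ by changing the signs of $a_{12},b_{02},b_{03},b_{20},b_{21}$.

An \emph{arc} is a piece of an orbit of $X^\pm$ in $y>0$ that leaves the axis transversally at a point $x>1$ and returns transversally at a point $\Pi^\pm(x)\in(0,1)$. Put
\[
h(x)=\tfrac18(x^2-1)^2,\qquad d(x)=h(\Pi^+(x))-h(\Pi^-(x)).
\]
The function $d$ is analytic in $x$ and in the coefficients of $X$. Its zeros correspond to crossing periodic orbits. By a \emph{sign change} we mean a compact interval on which $d$ is defined and at whose ends it has opposite signs. Sign changes with disjoint interiors give distinct limit cycles, and they survive all sufficiently small perturbations of $X$.

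For \eqref{fam} we write
\[
\alpha=a_{21}+b_{12},\qquad \kappa_\pm=1\pm2b_{20},\qquad
f_\pm=\frac{2(\alpha\pm b_{02})}{\kappa_\pm},\qquad g_\pm=-\frac{a_{02}\pm a_{12}}{\kappa_\pm}.
\]
When $g_\pm>0$, the half $X^\pm$ has a cusp at $(1,0)$, and we put $K_\pm=f_\pm g_\pm^{-2/3}$.

The first rescaling unfolds the cusps. Given real numbers $p_\pm,q_\pm,r_\pm,b$, add to \eqref{fam} the field
\begin{equation}\label{pert}
\big(\varepsilon^4A(x)+\varepsilon^2B(x)y,\ \ \varepsilon^2C(x)y+\varepsilon^4b\big),
\end{equation}
where $A,B,C$ are the affine functions with $A(\pm1)=-\kappa_\pm p_\pm$, $B(\pm1)=-\kappa_\pm q_\pm$ and $C(\pm1)=\pm\kappa_\pm r_\pm$. Set
\[
G_\pm(Y)=p_\pm Y+\tfrac12q_\pm Y^2+\tfrac13g_\pm Y^3,\qquad F_\pm(Y)=r_\pm+f_\pm Y .
\]
Suppose that the orbit of $\dot U=-G_\pm'(Y)$, $\dot Y=U$ through $(s,0)$, $s>0$, returns to the axis. It does so at $(-s,0)$. Let $D_\pm(s)$ be the region that it cuts off from $Y\ge0$, and put
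\[
m_\pm(s)=\iint_{D_\pm(s)}F_\pm(Y)\,dU\,dY,\qquad m=m_+-m_- .
\]

\begin{lemma}\label{mel}
Where $m$ is defined, and locally uniformly in $s$, the perturbed system satisfies
\[
d(1+\varepsilon^3s)=\varepsilon^7\big(m(s)+\hat b\,s\big)+O(\varepsilon^8),\qquad \hat b=2b(\kappa_+^{-1}+\kappa_-^{-1}).
\]
\end{lemma}

\begin{proof}
Put $x=1+\varepsilon^3U$, $y=\varepsilon^2Y$, and use the time $\varepsilon\kappa_\pm t$. The half $X^\pm$ becomes
\begin{equation}\label{cusp}
\begin{aligned}
\dot U&=-G_\pm'(Y)+2\varepsilon a_{21}UY/\kappa_\pm+O(\varepsilon^2),\\
\dot Y&=U+\varepsilon\big[r_\pm Y+\big((b_{12}\pm b_{02})Y^2\pm b\big)/\kappa_\pm\big]+O(\varepsilon^2),
\end{aligned}
\end{equation}
which is polynomial in $\varepsilon$. The terms of order $\varepsilon$ have divergence $F_\pm$. By Green's formula, the energy $\frac12U^2+G_\pm(Y)$ changes along the arc by $\varepsilon\big(m_\pm(s)\pm2bs/\kappa_\pm\big)+O(\varepsilon^2)$. The second summand comes from the segment $[-s,s]$ that closes the arc. Finally, $h(1+\varepsilon^3U)=\frac12\varepsilon^6U^2+O(\varepsilon^9)$.
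\end{proof}

Suppose that $G_\pm'>0$ for $Y>0$, and that the lowest terms of $G_\pm$ and $F_\pm$ are $\gamma Y^n$ and $\varphi Y^j$. The substitution $U=sU_1$, $Y=(s^2/\gamma)^{1/n}Y_1$ gives
\begin{equation}\label{order}
m_\pm(s)\sim C_{nj}\,\varphi\,\gamma^{-(j+1)/n}\,s^{1+2(j+1)/n}\quad(s\to0),\qquad C_{nj}>0,
\end{equation}
with equality for monomials. In particular, if $g_\pm>0$ and the field \eqref{pert} is zero, then $m_\pm(s)=C_0K_\pm s^{7/3}$ with $C_0>0$. In that case $d(1+\varepsilon^3)$ is analytic in $\varepsilon$ and the coefficients, and
\begin{equation}\label{lead}
d(1+\varepsilon^3)=C_0(K_+-K_-)\varepsilon^7+O(\varepsilon^8).
\end{equation}

The second rescaling applies to a half of \eqref{fam} with $g_\pm=0$. With $x=1+\rho^2U$, $y=\rho Y$ and the time $\rho t$, this half becomes
\begin{equation}\label{third}
\dot U=2a_{21}UY+a_{03}Y^3+O(\rho),\qquad \dot Y=\kappa_\pm U+(b_{12}\pm b_{02})Y^2+O(\rho),
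\end{equation}
which is polynomial in $\rho$. For $\rho=0$, dividing by $Y$ gives a linear system in $(U,Y^2)$. Its eigenvalues are $\alpha\pm b_{02}+i\omega_\pm$ and the conjugate, where
\[
\omega_\pm^2=-2\kappa_\pm a_{03}-(b_{12}\pm b_{02}-a_{21})^2 .
\]
Call a half of \eqref{fam} \emph{admissible} if $g_\pm>0$, or if $g_\pm=0$ and $\omega_\pm^2>0$. Put $\lambda_\pm=1$ in the first case, and $\lambda_\pm=\exp\big(\pi(\alpha\pm b_{02})/\omega_\pm\big)$ with $\omega_\pm>0$ in the second.

\begin{lemma}\label{dom}
If $X^\pm$ is admissible, then $\Pi^\pm$ is defined on some interval $(1,x_0]$. As $x\to1$ the arcs shrink to $(1,0)$, and $(1-\Pi^\pm(x))/(x-1)\to\lambda_\pm$. If $x_0$ is close enough to $1$, the same $x_0$ serves for all nearby fields \eqref{fam} with $g_\pm\ge0$.
\end{lemma}

\begin{proof}
Take \eqref{cusp} with the field \eqref{pert} equal to zero, or take \eqref{third}. In the limit system, the orbit through $(U,Y)=(1,0)$ returns transversally at $(-\lambda_\pm,0)$. This proves the first two assertions.

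For the last, consider $X^+$; the other half is the same. On the curve $Q=0$ near $(1,0)$ we have, uniformly in the coefficients,
\[
P=-y^2\Big(\kappa_+g_++\frac{\omega_+^2+(\alpha+b_{02})^2}{2\kappa_+}\,y+O(y^2)\Big).
\]
So all nearby fields with $g_+\ge0$ are admissible and have no singular point with $y>0$ in a fixed neighborhood of $(1,0)$. For such a field the arc through $x_0$ persists, and arbitrarily small arcs exist. By the Poincar\'e--Bendixson theorem, an orbit entering the region between a small arc and the arc through $x_0$ must leave it. Since $Q(x,0)$ has the sign of $x-1$, it leaves through the axis to the left of $1$.
\end{proof}

\section{The proof of Theorem \ref{center}}

Both halves are admissible in every case. For IV this follows from $\omega_\pm^2=\frac34b_{21}^4-(b_{12}+\frac98b_{21}^2)^2$, and for the other conditions it is immediate. So we must show that $d\equiv0$. Except for IV, we use the same symmetries and integrals as \cite{CLTY}.

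Put $\beta=b_{03}+\frac13a_{12}$. Every field \eqref{fam} can be written as $(-H_y,\,H_x+R)$, where
\begin{equation}\label{HR}
\begin{aligned}
H&=h(x)-\tfrac12a_{21}(x^2-1)y^2-\tfrac13(a_{02}+a_{12}x)y^3-\tfrac14a_{03}y^4,\\
R&=(x^2-1)(b_{20}+b_{21}y)+(b_{02}+\alpha x)y^2+\beta y^3 .
\end{aligned}
\end{equation}

\emph{Conditions} I \emph{and} VI. Here $R=0$. Both halves are Hamiltonian, and both Hamiltonians equal $h$ on the axis. Hence $d\equiv0$.

\emph{Conditions} II \emph{and} V. Here $X^+=X^-$.

\emph{Condition} III. The system is smooth. Write $a,b,c$ for $a_{21},b_{21},a_{03}$, let $L(J)=PJ_x+QJ_y-(P_x+Q_y)J$, and put
\[
J_2=x^2+2bxy-2ay^2,\qquad J_4=3x^4+6bx^3y-12ax^2y^2-4abxy^3-6cy^4 .
\]
Expanding gives
\begin{align*}
L(J_2)&=\tfrac23y^3\big[(3c+6a^2+4ab^2)x+b(3c-2a^2)y\big],\\
L(J_4)&=2y^3\big[(6c+12a^2+4ab^2)x+b(9c+2a^2)y\big].
\end{align*}
Hence $I=3(9c+2a^2)J_2-(3c-2a^2)J_4$ satisfies
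\[
L(I)=2xy^3\big[9(c+2a^2)^2+8ab^2(3c+2a^2)\big]=0 .
\]
Also $I(1,0)=6(3c+2a^2)<0$. So $X/I$ is Hamiltonian near $(1,0)$. Its Hamiltonian is strictly monotone on the axis to the left of $1$, and therefore $\Pi^+=\Pi^-$.

\emph{Condition} IV. The system is again smooth, and $b_{21}\ne0$. Rescaling $y$ and $t$ by a common factor, we may take $b_{21}=2$. With $e=2b_{12}+1$ and $k=x^2-1+(e-1)y^2$ we then have
\[
P=-\tfrac32ky+3ey^3,\qquad Q=(\tfrac12x+2y)k-ey^3 .
\]
Thus $\xi=x+y$ and $\eta=x+3y$ satisfy $\dot\xi=\frac12k\xi+2ey^3$ and $\dot\eta=\frac32k\eta$. Use the local coordinates $w=\xi^3/\eta$ and $z=y/\xi$. Then $\eta/\xi=1+2z$, $\xi^2=(1+2z)w$ and $x=(1-z)\xi$. After division by $1+2z$ the system becomes
\[
\dot w=6ew^2z^3,\qquad 2\dot z=w(1-4z^2)(1+ez^2)-1 .
\]
This is invariant under $(z,t)\mapsto(-z,-t)$, so each arc and its mirror image form a closed orbit. \qed

\begin{remark}\label{rem}
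In the case $a_{02}=a_{12}<0$ of VI, the Hamiltonian of $X^-$ is
\[
\tfrac18\big(x^2-1-2a_{21}y^2\big)^2-\tfrac14(a_{03}+2a_{21}^2)y^4+\tfrac13a_{02}(x-1)y^3 .
\]
Fix a small $y>0$ and take the minimum over $x$ near $1$. This minimum is positive if $a_{03}+2a_{21}^2<0$, or if $a_{03}+2a_{21}^2=0$ and $a_{21}<0$. Then the small level curves are arcs and $(1,0)$ is a center. In all other cases the minimum is negative, so separatrices end at $(1,0)$ and there is no center.
\end{remark}

\section{The proof of Theorem \ref{main}}

\subsection{Five integrals}

We use $\alpha,\beta$ in place of $b_{12},b_{03}$ as coordinates on the family \eqref{fam}. Let $X_*=(-y^3,\frac12(x^3-x))$. This is the member with $a_{03}=-1$ and all other coordinates zero. Both of its halves are admissible.

\begin{lemma}\label{five}
At $X_*$ and $x=1+\rho^2$, the functions
\[
\partial_{a_{12}}\partial_\alpha d,\qquad \partial_{b_{02}}d,\qquad \partial_\beta d,\qquad \partial_{b_{20}}d,\qquad \partial_{b_{21}}d
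\]
are asymptotic, as $\rho\to0$, to nonzero multiples of $\rho^3,\rho^4,\rho^5,\rho^6,\rho^7$, respectively. In particular, they are linearly independent.
\end{lemma}

\begin{proof}
By \eqref{HR}, the change of $H$ along an arc is $-\int R\,dx$. The same holds for $X^-$, with the signs of $a_{12},b_{02},\beta,b_{20},b_{21}$ reversed. At $X_*$ both arcs are the curve $y^4=2(u_0^2-u^2)$, where $u=\frac12(x^2-1)$ and $u_0\sim\rho^2$. So the last four functions are
\[
2\int y^2\,dx,\qquad 2\int y^3\,dx,\qquad 4\int u\,dx,\qquad 4\int uy\,dx,
\]
taken along this curve from left to right.

When $R=0$, Green's formula gives $\partial_\alpha d=\iint_{D^+}2xy-\iint_{D^-}2xy$, where $D^\pm$ is the region cut off by the arc of $X^\pm$. At $X_*$, varying $a_{12}$ raises this arc at the rate $\pm x/3$, because $H_y=y^3$ and $\partial_{a_{12}}H=-xy^3/3$. So the first function is $\frac43\int x^2y\,dx$.

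Now $dx=(1-u+O(u^2))\,du$ on $|u|\le u_0$, and $y$ is even in $u$. The integrals of $x^2y$, $y^2$ and $y^3$ therefore have exact orders $u_0^{3/2}$, $u_0^2$ and $u_0^{5/2}$. In the integrals of $u$ and $uy$ the odd part cancels. This leaves $-\int u^2du$ and $-\int u^2y\,du$, of exact orders $u_0^3$ and $u_0^{7/2}$.
\end{proof}

\subsection{Four cycles around a pair of cusps}

\begin{proposition}\label{outer}
Arbitrarily close to $X_0$ there is a field \eqref{fam} with $g_\pm>0$ and $f_+f_->0$, for which $d$ has four sign changes with arcs in $N$.
\end{proposition}

\begin{proof}
We may replace $X_0$ by any nearby field satisfying one of I--VI. Decreasing $a_{02}$ turns II into V. It turns I, and the case $a_{02}=a_{12}$ of VI, into VI with $a_{02}+|a_{12}|<0$. After a further small change within the family, two cases remain.

\medskip
\noindent\textbf{(i)} \emph{$X_0$ satisfies {\rm V} with $\alpha\ne0$, or {\rm VI} with $a_{12}\neq0$ and $a_{02}+|a_{12}|<0$.}

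Exactly one of the coordinates $\alpha,a_{12}$ vanishes at $X_0$. Call it $\nu$, and call the other $\nu'$. The fields $X_t=(1-t)X_0+tX_*$ satisfy the same conditions as $X_0$ for $0\le t<1$. By Lemma \ref{dom} and compactness, $d$ is defined on one interval $(1,x_0]$ for all $t\in[0,1]$.

As in Section 4, $d\equiv0$ whenever $b_{02}=\beta=b_{20}=b_{21}=\alpha a_{12}=0$. Hence, for fixed $x$,
\[
\partial_\nu d(x;X_t)=\nu'(X_t)\,\big(\partial_{a_{12}}\partial_\alpha d(x;X_*)+o(1)\big)\qquad(t\to1).
\]
Choose five points of $(1,x_0)$ at which the values of the functions in Lemma \ref{five} form an invertible matrix. Consider the determinant of the values of
\[
\partial_\nu d,\quad \partial_{b_{02}}d,\quad \partial_\beta d,\quad \partial_{b_{20}}d,\quad \partial_{b_{21}}d
\]
at these points, for the field $X_t$. It is analytic on $0\le t\le1$, and nonzero for $t<1$ close to $1$. So it is nonzero for arbitrarily small $t>0$. Fix such a $t$.

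Let $W$ be the span of these five coordinate directions. The analytic functions $\partial_vd$, $v\in W$, form a space of dimension five on every subinterval of $(1,x_0)$. Work on an interval $(1,x_1)$ so short that its arcs lie in $N$. Among the combinations of $n$ independent functions there is one with $n-1$ sign changes, since alternating values can be prescribed at $n$ suitable points. Since $d(\cdot\,;X_t)\equiv0$, the sign changes of $\partial_vd$ pass to the field $X_t+\delta v$ for small $\delta\ne0$.

Under V, take $v\in W$ with four sign changes. As $f_+=f_-\ne0$ at $X_t$, the proof is complete.

Under VI we have $K_\pm=0$ at $X_t$, and $k_\pm(v)=\partial_vK_\pm$ are independent linear forms on $W$. In the four-dimensional subspace $k_+=k_-$, choose $v$ with three sign changes. Moving $v$ slightly within this subspace, we may assume $k_+(v)=k_-(v)\neq0$. By \eqref{lead}, $\partial_vd(1+\varepsilon^3)$ is a nonzero analytic function that is $O(\varepsilon^8)$. Now move $v$ slightly out of the subspace, so that the new term $C_0(k_+-k_-)\varepsilon^7$ has the opposite sign for small $\varepsilon>0$. This adds a fourth sign change and keeps $k_+k_->0$. Hence $f_+f_->0$ at $X_t+\delta v$.

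\medskip
\noindent\textbf{(ii)} \emph{$X_0$ satisfies {\rm III} or {\rm IV}.}

Consider fields \eqref{fam} with $a_{02}=a_{12}=0$ and admissible halves. By \eqref{third} there is a convergent expansion
\[
d(1+\rho^2)=\rho^4(c_0+c_1\rho+c_2\rho^2+c_3\rho^3+\cdots),\qquad c_0=\tfrac12(\lambda_+^2-\lambda_-^2),
\]
with $c_k$ analytic in the coefficients. By Lemma \ref{five}, the Jacobian matrix
\[
\mathcal J=\frac{\partial(c_0,c_1,c_2,c_3)}{\partial(b_{02},\beta,b_{20},b_{21})}
\]
is triangular and invertible at $X_*$. We shall join $X_0$ to $X_*$ by an analytic path on which $c_0=c_1=c_2=0$.

Let $b_{02}=b_{20}=0$. Then replacing $\rho$ by $-\rho$ exchanges the two rescaled halves. So $d(1+\rho^2)$ is odd in $\rho$, and $c_0=c_2=0$. The term of order $\rho$ in the rescaled field $X^+$ is $(0,\,2b_{21}UY+b_{03}Y^3)$. By the variational equation, $c_1$ is the integral of
\[
(2a_{21}UY+a_{03}Y^3)(2b_{21}UY+b_{03}Y^3)
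\]
along the limit arc, against a weight of constant sign. The arc and the weight depend only on $\zeta=(a_{21},b_{12},a_{03})$. Thus $c_1=\ell_1(\zeta)b_{21}+\ell_2(\zeta)b_{03}$, with $\ell_1,\ell_2$ analytic on the convex set $2a_{03}+(b_{12}-a_{21})^2<0$. Moreover $(\ell_1,\ell_2)\neq(0,0)$, since the integrand is a nonzero square when $(b_{21},b_{03})=(a_{21},a_{03})$.

Take an analytic path $\zeta(t)$, $0\le t\le1$, in this convex set, from the value of $\zeta$ at $X_0$ to $(0,0,-1)$. Choose it so that $\alpha$ is not identically zero on it. Define $X_t$ by $\zeta(t)$ and
\[
(b_{21},b_{03})=\mu(1-t)\big(\ell_2(\zeta(t)),\,-\ell_1(\zeta(t))\big).
\]
Since $X_0$ is a center, $c_1$ vanishes there, so the constant $\mu$ can be chosen to make the path start at $X_0$. This is the required path. By analyticity, $\alpha\det\mathcal J\ne0$ at $X_t$ for arbitrarily small $t>0$.

Near such an $X_t$, the inverse function theorem lets us vary $c_0,\dots,c_3$ freely. Make $c_3\ne0$. Then choose $c_2,c_1,c_0$ in turn, each much smaller than the one before and of opposite sign. This gives three sign changes with arcs in $N$. We still have $|b_{02}|<|\alpha|$, so $f_+f_->0$.

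The numbers $\lambda_+$ and $\lambda_-$ are now distinct and lie on the same side of $1$. Suppose that $\lambda_+$ is the farther from $1$; the other case is symmetric. Change $a_{02}$ and $a_{12}$ slightly so that $g_+>0$ and $g_-=0$. Then $\lambda_+$ jumps to $1$ while $\lambda_-$ is unchanged, so $\lambda_+-\lambda_-$ changes sign. By Lemma \ref{dom}, $d$ remains defined on a fixed interval $(1,x_0]$, and its sign near $1$ is reversed. This gives a fourth sign change. Finally, decrease $a_{02}$ very slightly to make $g_->0$ as well.
\end{proof}

\subsection{Six cycles from the two cusps}

Fix a field given by Proposition \ref{outer}, and add \eqref{pert} to it. We choose $p_\pm,q_\pm,r_\pm,b$ first, and take $\varepsilon$ small at the end. The four cycles already found then survive. By Lemma \ref{mel}, each sign change of $m(s)+\hat bs$ gives a further crossing cycle, at distance $O(\varepsilon^2)$ from $(1,0)$.

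After a small change of $b_{02}$ we have $K_+\neq K_-$. Exchanging the halves, or changing the signs of both $F_\pm$, only changes the sign of $m$. So we may assume $K_+>K_->0$.

Start with all seven parameters equal to zero. Make $q_+$, $r_+$ and $p_+$ positive in turn, each so small that the earlier sign changes survive. Throughout, $m$ is defined for all $s>0$ and $m_-=C_0K_-s^{7/3}$. Formula \eqref{order} gives the following table.
\begin{center}
\begin{tabular}{lccc}
\hline
Stage & $(n,j)$ for $X^+$ & Order of $m_+$ & Sign of $m$ near $0$\\
\hline
start & $(3,1)$ & $s^{7/3}$ & $+$\\
$q_+>0$ & $(2,1)$ & $s^3$ & $-$\\
$r_+>0$ & $(2,0)$ & $s^2$ & $+$\\
$p_+>0$ & $(1,0)$ & $s^3$ & $-$\\
\hline
\end{tabular}
\end{center}
So there are points $s_0>s_1>s_2>s_3>0$ at which $m$ has the signs $+,-,+,-$. This gives three more cycles, and seven so far. From now on $m_+>0$ and $m_+=O(s^3)$.

\begin{proof}[Proof of {\rm(a)}]
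Keep $b=0$. For small $\sigma>0$, choose $p_-,q_-,r_-$ so that
\[
G_-'(Y)=g_-(Y-\sigma)(Y-2\sigma),\qquad F_-(Y)=f_-\big(Y-\tfrac{19}{10}\sigma\big).
\]
The signs of $m$ at $s_0,\dots,s_3$ are unchanged, and $m$ is still defined on $[s_3,s_0]$. Scaling $Y$ by $\sigma$ and $U$ by $\sigma^{3/2}$ shows that $m_-(\sigma^{3/2}s)=\sigma^{7/2}M(s)$, where $M$ is the function $m_-$ for $\sigma=1$.

For $\sigma=1$ the Hamiltonian system has a saddle at $Y=1$ and a center at $Y=2$. With $\tau=Y-1$, its homoclinic loop is $U^2=g_-\tau^2(1-\frac23\tau)$, $0\le\tau\le\frac32$. The region $\Lambda$ inside the loop has its centroid at
\[
\tau=\frac32\cdot\frac{\int_0^1z^2\sqrt{1-z}\,dz}{\int_0^1z\sqrt{1-z}\,dz}=\frac67<\frac9{10}.
\]
Hence $\iint_\Lambda F_-<0$. This gives two cycles.

\emph{A cycle that does not meet the axis.} The integral of $F_-$ is negative over the interior of an oval close to the loop. It is positive over the interior of a small oval around the center, since $F_-(2)>0$. In one turn of \eqref{cusp}, the energy changes by $\varepsilon$ times this integral, up to $O(\varepsilon^2)$. The same signs occur for every $\sigma>0$. So for small $\varepsilon$, the half $X^-$ has a limit cycle in $y>0$ between two such ovals. Its reflection is a limit cycle of \eqref{sys}.

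\emph{A crossing cycle.} Let $\bar s=\sqrt{2G_-(1)}$ be the saddle level, so that $M$ is defined for $s\neq\bar s$. For $s<\bar s$ the region $D_-(s)$ lies in $Y<1$, so $M(s)<0$. As $s$ decreases to $\bar s$, the region decreases to the union of $\Lambda$ and a set in $Y\le1$. So $M(s)<0$ just above $\bar s$ too. For large $s$, however, $M(s)\sim C_0K_-s^{7/3}>0$. Thus $M$ has a sign change in $s>\bar s$. Since $m_+(\sigma^{3/2}s)=O(\sigma^{9/2})$, the function $m$ has a sign change in $(0,s_3)$ when $\sigma$ is small.

Fix $\sigma$, and then $\varepsilon$. We have $4+3+1+1=9$ limit cycles near $(1,0)$, and $18$ in all. The perturbation \eqref{pert} has not changed $Q(x,0)$, and $p_\pm>0$. So each half has an invisible quadratic tangency with the axis at $(1,0)$. The point is therefore monodromic, and there is no sliding near it.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Fix $s<\sigma^{3/2}\bar s$. Then $m_+(s)>0>m_-(s)$, and $G_\pm'>0$ on $D_\pm(s)$. For small $\varepsilon$ there is no singular point under the two arcs through $1+\varepsilon^3s$. As in Lemma \ref{dom}, $d$ is defined on $(1,1+\varepsilon^3s]$, and it is nonzero at the right end. By analyticity, there is $x_1$ as close to $1$ as we wish with $\Pi^+(x_1)\ne\Pi^-(x_1)$.

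Add a small constant $\delta$ to $Q$. The two tangencies move to $x_\pm=1\mp\delta/\kappa_\pm+O(\delta^2)$, and a sliding segment opens between them. Extend $\Pi^\pm$ continuously up to its tangency point, which it fixes. At $\max(x_+,x_-)$, one of the maps $\Pi^\pm$ is at its fixed point and the other takes a smaller value. So $\Pi^+-\Pi^-$ has the sign of $-\delta$ there.

Give $\delta$ the sign of $\Pi^+(x_1)-\Pi^-(x_1)$. Then $\Pi^+-\Pi^-$ has an isolated zero between $\max(x_+,x_-)$ and $x_1$. At this zero the common value of $\Pi^\pm$ lies to the left of both tangencies. We obtain a tenth limit cycle, which crosses the axis and surrounds the sliding segment. The other nine persist, so there are $20$ in all.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Return to the last row of the table. Make $q_->0$ and then $r_-<0$, both small. By \eqref{order}, $m(s)\sim cs^2$ with $c>0$. Choose $s_4<s_3$ with $m(s_4)>0$, and then $\theta>0$ with $\theta s_i<|m(s_i)|$ for $0\le i\le4$. Choose $s_5<s_4$ with $m(s_5)<\theta s_5$.

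Now make $p_-<0$, so small that these inequalities survive. The function $m$ is still defined for all $s>0$, because $G_-<0$ at the only positive zero of $G_-'$. As $s\to0$, the region $D_-(s)$ decreases to $\{Y\ge0,\ U^2+2G_-(Y)\le0\}$. This set has positive area, and $F_-<0$ on it when $|p_-|$ is small. So $m(s)$ has a positive limit, and $m(s_6)>\theta s_6$ for some $s_6<s_5$.

Choose $b$ so that $\hat b=-\theta$. Then $m(s)+\hat bs$ alternates in sign at $s_0,\dots,s_6$. For small $\varepsilon$ we obtain $4+6$ crossing limit cycles around $(1,0)$, and $20$ in all.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Conclusion}

The bound $20$ of \cite{CLTY} holds at every system in the six families, and it needs no machine computation. Near each nilpotent point, four cycles come from the distinct exponents in Lemma \ref{five}, and six from unfolding two cusps. We have not addressed the necessity of the six conditions, or upper bounds. Two questions remain.
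\begin{enumerate}
\item Can the $18$ cycles of Theorem \ref{main}(a) all be taken to cross the switching line, for every member of the six families?
\item Does the unfolding of Section 5.3 give more than $20$ cycles when it is applied at special members of these families?
\end{enumerate}

\end{document}
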